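\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of noetherianity for systems of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

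\begin{document}

\begin{abstract}
An \defn{ideal system} is a family of polynomial ideals, one for each structure in some combinatorial category, that is closed under the renamings of variables given by morphisms. Laudone and Snowden proved that ideal systems on a QG-category satisfy the ascending chain condition. We prove their theorem, in its full generality, in one paragraph: we take a smallest new polynomial at each step of a chain and make one subtraction. The argument needs no initial ideals, no theory of monomial systems, and no transfer result. It is a pared-down form of a classical cancellation argument. We also give a short, complete treatment of their principal example, boron trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be a field. Consider ideals $I_n \subset k[x_1, \ldots, x_n]$, one for each $n$, such that every injection $\{1,\ldots,m\} \to \{1,\ldots,n\}$ carries $I_m$ into $I_n$. By a theorem of Cohen \cite{Cohen}, finitely many polynomials and their renamings generate all of these ideals at once.

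Laudone and Snowden \cite{LS} let the variables carry a combinatorial structure, and allowed only the renamings that respect it. They found a combinatorial condition under which Cohen's conclusion survives. The purpose of this paper is to simplify the proof of that result.

\subsection{Boron trees}

Their guiding example is the following. A \defn{boron tree} is a finite tree in which every vertex other than a leaf has three neighbors. An \defn{embedding} of boron trees is an injection $\phi$ between the sets of leaves such that, for all leaves $a,b,c,d$, the paths $[a,b]$ and $[c,d]$ meet if and only if $[\phi(a),\phi(b)]$ and $[\phi(c),\phi(d)]$ meet. Write $R_T$ for the polynomial ring over $k$ with one variable for each leaf of $T$, and $\phi_*$ for the renaming of variables given by $\phi$.

\begin{theorem}[{\cite[Theorem~1.2]{LS}}] \label{thm:intro-boron}
Let $I_T \subset R_T$ be ideals, one for each boron tree, such that $\phi_*(I_T) \subset I_{T'}$ for all embeddings $\phi \colon T \to T'$. Then there is a finite list of polynomials $f_s \in I_{T_s}$ whose images under the embeddings $T_s \to T$ generate $I_T$, for every $T$.
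\end{theorem}

\subsection{Ideal systems}

In general, one starts from a category $\cC$ whose objects have finite underlying sets, and forms the corresponding system $R$ of polynomial rings. Roughly, $\cC$ is a \defn{QG-category} if its objects can be given extra structure that totally orders the variables and makes the monomials well-quasi-ordered by divisibility up to renaming. Precise definitions are in \S \ref{s:sys}. The main theorem of Laudone and Snowden is:

\begin{theorem}[{\cite[Theorem~2.9]{LS}}] \label{thm:main}
If $\cC$ is a QG-category, then every ascending chain of ideal systems in $R$ stabilizes.
\end{theorem}

The original proof rests on five preliminary results \cite[2.3--2.7]{LS}. It identifies monomial ideal systems with order ideals in a poset, deduces the chain condition for them, shows that the initial ideals of a system form a system, invokes the Gr\"obner lemma that nested ideals with equal initial ideals are equal, and transfers noetherianity along a functor.

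We use none of these results. Instead of following the whole initial ideal of every system at every object, we keep one polynomial from each strict inclusion in the chain. We first choose an object at which the inclusion is strict, and then a new polynomial there with least leading monomial. The definition of a well-quasi-order then says that an earlier polynomial can cancel the leading term of a later one, which is a contradiction.

\subsection{Equivariant ideals}

As in \cite{LS}, Theorem~\ref{thm:main} yields the ascending chain condition for ideals in infinitely many variables that are stable under a suitable permutation group. We include the brief deduction, and apply it to the automorphism group of the universal homogeneous boron tree.

\subsection{Related work}

The theorems in this paper are known, and so is the technique of cancelling the leading term of a minimal counterexample. What we offer is a more economical proof, not a new method.
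\begin{itemize}
\item Deducing Hilbert's basis theorem from a finiteness property of monomials goes back to Gordan \cite{Gordan}. Choosing a smallest new polynomial at each step is the idea of Sarges' proof of that theorem \cite{Sarges}.
\item The closest argument we know is that of Ghosh and Lasota \cite[\S 3]{GL}. They treat ideals stable under the self-embeddings of a countable ordered structure, over a noetherian coefficient ring, and they also cancel the leading term of a minimal polynomial. They minimize over an infinite variable ring, and their invariant has to record the set of variables of a polynomial along with its leading monomial. We fix the finite object before minimizing. This removes the auxiliary invariant, the well-founded order on it, and the tracking of variables through the subtraction. The saving here is smaller than the saving over \cite{LS}, but it also makes the argument apply to all QG-categories, with no ambient infinite structure.
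\item Equivariant Gr\"obner bases are developed in \cite{AH, HS}, with a concise account in \cite[Chapter~2]{Draisma}. These sources work with a well-order on the monomials of an infinite variable ring. The categorical version, on which \cite{LS} is modeled, is in \cite{SS}.
\item Mamun, Nalikka, and Ramos \cite{MNR} prove a noetherianity theorem for modules over the polynomial rings attached to cographs. Ai and Shi \cite{AS} give a criterion that needs no compatible orders. It concerns finitely generated representations of a category over the coefficient ring, and so does not cover $R$. Our proof does use the orders.
\item Lemma~\ref{lem:wqo} is a special case of Higman's theorem on abstract algebras \cite{Higman}. Like \cite{LS}, we handle trees by the minimal bad sequence method of Nash-Williams \cite{NW}.
\end{itemize}

\subsection{Outline}

Theorem~\ref{thm:main} is proved in \S \ref{s:sys}. The remaining sections are applications: \S \ref{s:eq} concerns permutation groups, and \S \ref{s:boron} proves Theorem~\ref{thm:intro-boron}.

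\section{Systems of ideals} \label{s:sys}

\subsection{The basic objects}

We recall the definitions of \cite[\S 2]{LS}. Let $\FI$ be the category of finite sets and injections. A category $\cC$ is \defn{$\FI$-concrete} if it comes with a faithful functor $A \mapsto |A|$ to $\FI$ that reflects isomorphisms. A functor $\Phi$ between two such categories is \defn{concrete} if it comes with a natural identification $|A|=|\Phi(A)|$.

Put $R_A=k[x_a]_{a \in |A|}$. A morphism $\phi \colon A \to B$ gives the $k$-algebra map $\phi_* \colon R_A \to R_B$ sending $x_a$ to $x_{\phi(a)}$. An \defn{ideal system} $I$ consists of ideals $I_A \subset R_A$ with $\phi_*(I_A) \subset I_B$ for all $\phi \colon A \to B$. Ideal systems are ordered by inclusion at each object. Note that $I_A$ determines $I_B$ whenever $B$ is isomorphic to $A$.

A \defn{weighted object} is a pair $(A,u)$, where $u$ is a monomial of $R_A$; the \defn{weight} of $a \in |A|$ is the exponent of $x_a$ in $u$. Write $(A,u) \preceq (B,v)$ if $\phi_*(u)$ divides $v$ for some $\phi \colon A \to B$. An infinite sequence $t_1, t_2, \ldots$ of weighted objects is \defn{bad} if there are no $i<j$ with $t_i \preceq t_j$.

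\begin{definition} \label{def:G}
An $\FI$-concrete category $\cD$ is a \defn{G-category} if
\begin{enumerate}[(a)]
\item the sets $|A|$ can be totally ordered so that all morphisms are increasing, and
\item there is no bad sequence of weighted objects of $\cD$.
\end{enumerate}
A \defn{QG-category} is the target of an essentially surjective concrete functor from a G-category.
\end{definition}

In the notation of \cite{LS}, condition (b) says that $\cM(\cD)$ is a well-quasi-order.

\subsection{Monomials}

Suppose $|A|$ is totally ordered. Compare two monomials of $R_A$ by their exponents at the first element of $|A|$ where these differ. This is the lexicographic order on a finite power of $\bN$, so it is a well-order. For $f \ne 0$, let $\lm(f)$ be the largest monomial of $f$, and call $f$ \defn{monic} if its coefficient is $1$.

If $\phi \colon A \to B$ is increasing and $m$ is a monomial of $R_B$, then for monomials $u,v$ of $R_A$ we have
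\begin{equation} \label{eq:mono}
u<v \quad \Longrightarrow \quad m\,\phi_*(u) < m\,\phi_*(v).
\end{equation}
Indeed, if the exponents on the left first differ at $a$, then those on the right first differ at $\phi(a)$, and by the same amount.

\subsection{The main theorem}

Let $\Phi \colon \cD \to \cC$ be an essentially surjective concrete functor from a G-category, and fix orders as in Definition~\ref{def:G}(a). For an object $A$ of $\cD$ and an ideal system $I$ on $\cC$, we abbreviate $I_{\Phi(A)} \subset R_{\Phi(A)}=R_A$ to $I_A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $I^1 \subsetneq I^2 \subsetneq \cdots$ are ideal systems on $\cC$. As $\Phi$ is essentially surjective, for each $n$ there is an object $A_n$ of $\cD$ such that $I^{n+1}_{A_n} \setminus I^n_{A_n}$ is non-empty. Choose $f_n$ in this set with $\lm(f_n)$ least, and scale it to be monic. The sequence $(A_n, \lm(f_n))$ is not bad, so there are $i<j$, a morphism $\phi \colon A_i \to A_j$ of $\cD$, and a monomial $m$ such that $\lm(f_j)=m\,\phi_*(\lm(f_i))$. The polynomial $g=m\,\phi_*(f_i)$ lies in $I^{i+1}_{A_j} \subset I^j_{A_j}$, and by \eqref{eq:mono} it has the same leading term as $f_j$. Thus $f_j-g$ lies in $I^{j+1}_{A_j} \setminus I^j_{A_j}$ and has a smaller leading monomial than $f_j$, a contradiction.
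\end{proof}

\begin{corollary} \label{cor:fg}
Let $I$ be an ideal system on a QG-category. There are finitely many elements $f_s \in I_{B_s}$ such that each $I_A$ is generated by the $\phi_*(f_s)$ with $\phi \colon B_s \to A$.
\end{corollary}

\begin{proof}
Any finite list of elements of $I$ generates, in this way, an ideal system contained in $I$. If that system were never equal to $I$, then adding one missing element at a time would produce a strictly ascending chain.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} does not use that $|\cdot|$ is faithful or reflects isomorphisms. It also extends to a commutative noetherian ring $k$, by the usual treatment of leading coefficients (as in \cite{GL}). Do not scale $f_n$, and let $c_n$ be its leading coefficient. By Definition~\ref{def:G}(b) and Ramsey's theorem, recalled in \S \ref{s:boron}, the weighted objects $(A_n,\lm(f_n))$ increase along an infinite set $N$ of indices. For some $j \in N$ we have $c_j=\sum b_i c_i$ with $b_i \in k$, where the sum is over $i \in N$ with $i<j$. For each such $i$, choose $\phi_i$ and $m_i$ as in the proof, and take $g=\sum b_i m_i\, (\phi_i)_*(f_i)$.
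\end{remark}

\section{Equivariant ideals} \label{s:eq}

Let $\Gamma$ be a group of permutations of a set $\Omega$, and put $S=k[x_a]_{a \in \Omega}$. Let $\cC(\Gamma,\Omega)$ be the category of finite subsets of $\Omega$, with the restrictions of elements of $\Gamma$ as morphisms. The next deduction is that of \cite[Theorem~3.1]{LS}.

\begin{corollary} \label{cor:eq}
If $\cC(\Gamma,\Omega)$ is a QG-category, then every ascending chain of $\Gamma$-stable ideals of $S$ stabilizes.
\end{corollary}

\begin{proof}
A $\Gamma$-stable ideal $J$ gives the ideal system $A \mapsto J \cap R_A$. Every polynomial lies in some $R_A$, so a strict inclusion of ideals gives a strict inclusion of systems. Now apply Theorem~\ref{thm:main}.
\end{proof}

Suppose that $\Omega$ is a \defn{homogeneous} relational structure, meaning that isomorphisms between its finite substructures extend to automorphisms, and let $\Gamma=\Aut(\Omega)$. The morphisms of $\cC(\Gamma,\Omega)$ are then exactly the embeddings between finite substructures. Thus the corollary applies whenever the finite structures that embed in $\Omega$ form a QG-category under embeddings.

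\section{Boron trees} \label{s:boron}

Let $\cC$ be the category of boron trees and embeddings, with $|T|$ the set of leaves of $T$. We include the empty tree and the one-vertex tree, whose vertex counts as a leaf.

\begin{theorem}[{\cite[Corollary~4.4]{LS}}] \label{thm:boron}
Boron trees form a QG-category.
\end{theorem}

In \cite{LS} the trees are rooted at one of their leaves. We use a root that carries no variable, so that a tree splits into two parts with disjoint sets of variables.

Define \defn{planted trees} recursively. A single edge is a planted tree, with one end as its root and the other as its only leaf. Given planted trees $A'$ and $A''$, form $A' * A''$ by identifying their roots and attaching a new edge, the \defn{stem}, at that point. The free end of the stem is the new root. The set of leaves is $|A' * A''|=|A'| \sqcup |A''|$, ordered with $|A'|$ before $|A''|$.

Regard trees as topological spaces. A \defn{morphism} $A \to B$ of planted trees is an increasing map $|A| \to |B|$ that extends to a continuous injection $A \to B$ taking root to root. Let $\cD$ be the resulting category, with the empty tree adjoined as an initial object. It is $\FI$-concrete: if a morphism is bijective on leaves, then its extension is onto, and so is a homeomorphism. Moreover:
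\begin{enumerate}[(i)]
\item The inclusions of $|A'|$ and $|A''|$ in $|A' * A''|$ are morphisms. (Stretch the root edge over the stem.)
\item Morphisms $A' \to B'$ and $A'' \to B''$ of non-empty trees combine to give a morphism $A' * A'' \to B' * B''$. (Glue their extensions, and map stem to stem.)
\end{enumerate}
We use Ramsey's theorem \cite{Ramsey} in the following form: if the two-element subsets of an infinite set are colored with two colors, then some infinite subset has all of its pairs the same color.

\begin{lemma} \label{lem:wqo}
There is no bad sequence of weighted objects of $\cD$.
\end{lemma}

\begin{proof}
Suppose there is one. Choose $t_1, t_2, \ldots$ in turn, giving $t_n$ as few leaves as possible subject to $t_1, \ldots, t_n$ being the start of a bad sequence. The resulting sequence is bad. No term is empty, and only finitely many have one leaf, as their weights strictly decrease. So for all large $n$ we can write $t_n=t_n' * t_n''$, where the factors inherit their weights from $t_n$.

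For large $i<j$, (ii) shows that $t_i' \not\preceq t_j'$ or $t_i'' \not\preceq t_j''$. By Ramsey's theorem, one of these alternatives, say the first, holds for all pairs from an infinite set $n_1<n_2<\cdots$. Then
\begin{displaymath}
t_1, \ \ldots, \ t_{n_1-1}, \ t'_{n_1}, \ t'_{n_2}, \ \ldots
\end{displaymath}
is bad, since $t_i \preceq t'_{n_r}$ with $i<n_1$ would give $t_i \preceq t_{n_r}$ by (i). But $t'_{n_1}$ has fewer leaves than $t_{n_1}$, contradicting the choice of $t_{n_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boron}]
Morphisms of $\cD$ are increasing, so $\cD$ is a G-category by Lemma~\ref{lem:wqo}. For an object $A$ of $\cD$, let $\Phi(A)$ be the union of the paths between its leaves, with the vertex of valence two (if there is one) suppressed. This is a boron tree with leaf set $|A|$. A continuous injection of trees maps the path between two points onto the path between their images, so two paths meet exactly when their images do. Hence morphisms of $\cD$ are embeddings of boron trees, and $\Phi \colon \cD \to \cC$ is a concrete functor.

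The boron trees with at most one vertex are in the image of $\Phi$. Any other is obtained by attaching a stem at the midpoint of an edge and ordering the two branches at each fork. Thus $\Phi$ is essentially surjective.
\end{proof}

Theorem~\ref{thm:intro-boron} now follows from Corollary~\ref{cor:fg}. If $\Omega$ is the Fra\"iss\'e limit of boron trees, that is, the countable homogeneous structure whose finite substructures are their leaf sets, then Corollary~\ref{cor:eq} gives the ascending chain condition for $\Aut(\Omega)$-stable ideals of $k[x_a]_{a \in \Omega}$. We have thus recovered both parts of \cite[Theorem~4.1]{LS}.

\begin{remark}
The functor $|\cdot| \colon \cD \to \FI$ is also concrete and essentially surjective. Thus Lemma~\ref{lem:wqo} and Corollary~\ref{cor:fg} prove Cohen's theorem as well.
\end{remark}

\begin{thebibliography}{MNR}

\bibitem[AH]{AH} M.~Aschenbrenner, C.~J. Hillar. Finite generation of symmetric ideals. \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 5171--5192. \arxiv{math/0411514}

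\bibitem[AS]{AS} J.~Ai, Y.~Shi. The categorical graph minor conjecture and matching complexes. Preprint, 2026. \arxiv{2611.27657}

\bibitem[Co]{Cohen} D.~E. Cohen. On the laws of a metabelian variety. \textit{J. Algebra} \textbf{5} (1967), 267--273.

\bibitem[Dr]{Draisma} J.~Draisma. Noetherianity up to symmetry. In \textit{Combinatorial algebraic geometry}, Lecture Notes in Math. \textbf{2108}, Springer, 2014. \arxiv{1310.1705}

\bibitem[GL]{GL} A.~Ghosh, S.~Lasota. Equivariant ideals of polynomials. \textit{Proceedings of LICS 2024}. \arxiv{2402.17604}

\bibitem[Go]{Gordan} P.~Gordan. Neuer Beweis des Hilbertschen Satzes \"uber homogene Funktionen. \textit{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1899), 240--242.

\bibitem[Hi]{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \textit{Proc. London Math. Soc.} (3) \textbf{2} (1952), 326--336.

\bibitem[HS]{HS} C.~J. Hillar, S.~Sullivant. Finite Gr\"obner bases in infinite dimensional polynomial rings and applications. \textit{Adv. Math.} \textbf{229} (2012), 1--25. \arxiv{0908.1777}

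\bibitem[LS]{LS} R.~P. Laudone, A.~Snowden. Systems of ideals parametrized by combinatorial structures. 2023. \arxiv{2304.03686}

\bibitem[MNR]{MNR} A.~Mamun, J.~Nalikka, E.~Ramos. Universality in the algebra and topology of cographs. Preprint, 2026. \arxiv{2609.04554}

\bibitem[NW]{NW} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering finite trees. \textit{Proc. Cambridge Philos. Soc.} \textbf{59} (1963), 833--835.

\bibitem[Ra]{Ramsey} F.~P. Ramsey. On a problem of formal logic. \textit{Proc. London Math. Soc.} (2) \textbf{30} (1930), 264--286.

\bibitem[Sa]{Sarges} H.~Sarges. Ein Beweis des Hilbertschen Basissatzes. \textit{J. Reine Angew. Math.} \textbf{283/284} (1976), 436--437.

\bibitem[SS]{SS} S.~V Sam, A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \textit{J. Amer. Math. Soc.} \textbf{30} (2017), 159--203. \arxiv{1409.1670}

\end{thebibliography}

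\end{document}
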